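\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\vp}{\varepsilon}
\newcommand{\cl}[1]{{\mathcal{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\oneGN}{\cl{GN}^{(1)}}
\newcommand{\twoGN}{\cl{GN}}
\newcommand{\vnotimes}{\,\overline{\otimes}\,}
\newcommand{\id}{\mathrm{id}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title{\textsc{Slices of Groupoid Normalizers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B_i\subseteq M_i$, $i=1,2$, be inclusions of finite von Neumann algebras with $B_i'\cap M_i\subseteq B_i$. Fang, Smith, White and Wiggins proved that the groupoid normalizers of $B_1\vnotimes B_2$ can be approximated by sums built from elementary tensors of groupoid normalizers, and likewise for the one-sided intertwiners. We give a short proof of both statements by slicing and by averaging over unitary groups. It uses neither the basic construction nor perturbation theory. The coefficients in the approximation can be taken to be scalars, and separability of the preduals is not needed.
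\end{abstract}

\section{Introduction}\label{sec1}

This paper concerns the elements of a finite von Neumann algebra $M$ which conjugate a subalgebra $B$ into itself, and their behavior under tensor products. The subject goes back to Dixmier \cite{Dix}, who distinguished maximal abelian subalgebras (masas) by the size of the algebra generated by the group $\cl N_M(B)$ of normalizing unitaries. For masas in $\mathrm{II}_1$ factors, the formula
\begin{equation}\label{TP}
\cl N_{M_1\vnotimes M_2}(B_1\vnotimes B_2)''=\cl N_{M_1}(B_1)''\vnotimes\cl N_{M_2}(B_2)''
\end{equation}
was obtained in the singular case in \cite{SSWW} and in general by Chifan \cite{Chi}. Measure theoretic proofs were later given by Mukherjee \cite{Muk} and Brothier \cite{Bro}, and the formula for irreducible subfactors is in \cite{SWW}. Fang, Smith, White and Wiggins \cite{FSWW} found a common generalization of these results, in which unitaries give way to partial isometries.

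\begin{defn}
Let $B\subseteq M$ be a unital inclusion of von Neumann algebras, and put
\[
\cl S(B)=\{x\in M:xBx^*\subseteq B\}.
\]
A partial isometry $v\in\cl S(B)$ is an \emph{intertwiner} if $v^*v\in B$, and a \emph{groupoid normalizer} if $v^*\in\cl S(B)$. These two classes are denoted by $\oneGN(B)$ and $\twoGN(B)$.
\end{defn}

Our purpose is to give a short proof of their main result, \cite[Theorems 1.3, 4.7 and 5.5]{FSWW}. The relative commutant hypothesis cannot be omitted, by \cite[Example 1.1]{FSWW}.

\begin{thm}\label{Main}
For $i=1,2$, let $B_i\subseteq M_i$ be an inclusion of finite von Neumann algebras with separable preduals such that $B_i'\cap M_i\subseteq B_i$, and let $\tau_i$ be a faithful normal tracial state on $M_i$. Let $v\in\oneGN(B_1\vnotimes B_2)$ and $\vp>0$. Then there are contractions $x_1,\dots,x_k\in B_1\vnotimes B_2$ and elements $w_{i,j}\in\oneGN(B_i)$, $i=1,2$, $1\le j\le k$, such that
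\begin{equation}\label{approx}
\Big\|v-\sum_{j=1}^kx_j(w_{1,j}\otimes w_{2,j})\Big\|_{2,\tau_1\otimes\tau_2}<\vp.
\end{equation}
If $v\in\twoGN(B_1\vnotimes B_2)$, then the $w_{i,j}$ can be chosen in $\twoGN(B_i)$. In both cases the $x_j$ can be chosen to be scalars.
\end{thm}

The proof in \cite{FSWW} takes place in the basic construction. It attaches to $v$ a central projection in a relative commutant, develops order properties of the pull down map, and characterizes the projections which come from intertwiners. The two-sided statement needs, in addition, a perturbation theorem for subalgebras. We know of no other proof in this generality. Fang, Smith and White \cite{FSW} later obtained the tensor product formula for $\twoGN(B)''$ without the basic construction and without finiteness, but their general theorem requires one of the relative commutants to be atomic. The result of \cite{FSWW} is an ingredient in the recent theorem of Cui and Ma \cite{CM} on tensor products of maximal injective subalgebras.

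Our approach is to work with all of $\cl S(B)$, since the condition $xBx^*\subseteq B$ is much more stable than the property of being an intertwiner. Write $[X]$ for the $\|\cdot\|_2$-closed linear span of a set $X$. When $B'\cap M\subseteq B$, we show that
\begin{equation}\label{spans}
[\oneGN(B)]=[\cl S(B)]\quad\text{and}\quad[\twoGN(B)]=[\cl S(B)]\cap[\cl S(B)^*].
\end{equation}
Both identities come from Proposition \ref{bimod}, which finds intertwiners inside $B$-bimodules. Tensor products enter through Lemma \ref{slice}: every slice of an element of $\cl S(B_1\vnotimes B_2)$ is an integral of elements of $\cl S(B_1)$. Since a vector is determined by its slices, the two halves of Theorem \ref{Main} follow at once, as Theorems \ref{one} and \ref{two}. No result of \cite{FSWW} is assumed.

Several of the ingredients have precedents. The averaging technique goes back to Christensen \cite{Chr}, and its use in the first step of Proposition \ref{bimod} is modeled on an argument of Cameron, Pitts and Zarikian for Cartan masas \cite[Proposition 1.3.4]{CPZ}. Lemma \ref{compare} is \cite[Lemma 2.6]{FSWW}; we give a shorter proof, by a halving argument in the spirit of Kadison \cite{Kad}. The closest relatives of Lemma \ref{slice} are \cite[Lemmas 3.1, 4.1 and 4.3]{FSW}, which build on \cite{Fan,SZ}. These examine the matrix entries of a normalizer, disintegrate over an abelian tensor factor, and use a relative commutant to reduce to the center. Slices and averaging are also combined in \cite[Section 2]{CM}, to produce quasi-normalizers. The new points here are the identities \eqref{spans} and the observation that a conditional expectation onto $M_1\vnotimes Z(B_2)$ retains the one-sided normalizing condition, whether or not $Z(B_2)$ is atomic.

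\section{Notation and preliminaries}\label{sec2}

All inclusions are unital, and $M$ denotes a finite von Neumann algebra with a faithful normal tracial state $\tau$. We regard $M$ as a subspace of $L^2(M)$, with inner product $\langle x,y\rangle=\tau(y^*x)$. Left and right multiplications by $M$, and the adjoint, extend continuously to $L^2(M)$. For a von Neumann subalgebra $D$, the trace preserving conditional expectation $\bb E_D$ extends to the projection onto $L^2(D)$, and $M\cap L^2(D)=D$.

A \emph{$B$-bimodule} will mean a closed subspace of $L^2(M)$ which is invariant under left and right multiplication by $B$. The orthogonal complement and the adjoint of a $B$-bimodule are again $B$-bimodules. The sets $\cl S(B)$, $\oneGN(B)$ and $\twoGN(B)$ are stable under multiplication on either side by unitaries of $B$, so their closed spans are $B$-bimodules.

The first two lemmas are standard.

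\begin{lem}\label{avg}
Let $A$ be a von Neumann subalgebra of $M$ and let $\eta\in L^2(M)$. Then $\bb E_{A'\cap M}(\eta)$ lies in the $\|\cdot\|_2$-closed convex hull of $\{u\eta u^*:u\in\cl U(A)\}$.
\end{lem}

\begin{proof}
If $\eta\in M$, then the hull lies in $M$, since the closed balls of $M$ are closed in $L^2(M)$. Its unique element of least $\|\cdot\|_2$-norm commutes with $\cl U(A)$, and so equals $\bb E_{A'\cap M}(\eta)$ because $\bb E_{A'\cap M}$ is constant on the hull. The general case follows by density, as $\bb E_{A'\cap M}$ and all convex combinations of the maps $\mathrm{Ad}\,u$ are contractions on $L^2(M)$.
\end{proof}

\begin{lem}\label{closure}
Let $D$ be a von Neumann subalgebra of $M$, and suppose that $b\in M$ and $X\subseteq M$ satisfy $XbX^*\subseteq D$. Then $xby^*\in D$ for all $x,y\in M\cap[X]$.
\end{lem}

\begin{proof}
The expression $xby^*$ is sesquilinear and is $\|\cdot\|_2$-continuous in each of $x,y\in M$ separately. Take limits in one variable at a time, using $M\cap L^2(D)=D$.
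\end{proof}

For the third lemma we recall three textbook facts about a finite von Neumann algebra $N$ with center-valued trace $\Delta$. Projections satisfy $q\precsim f$ if and only if $\Delta(q)\le\Delta(f)$, \cite[Theorem 8.4.3]{KR}. An abelian projection is subequivalent to every projection of central support $1$, \cite[Section 6.4]{KR}. Finally, if $q$ is a projection in a von Neumann subalgebra $B$, then
\begin{equation}\label{corner}
(qBq)'\cap qNq=(B'\cap N)q,
\end{equation}
by \cite[Section 5.4]{SS}.

\begin{lem}\label{compare}
Let $B\subseteq N$ be finite von Neumann algebras with $B'\cap N\subseteq B$, and let $f\in N$ be a nonzero projection. Then $q\precsim f$ in $N$ for some nonzero projection $q\in B$.
\end{lem}

\begin{proof}
We have $Z(N)\subseteq B$ and $B'\cap N=Z(B)$. After cutting by a spectral projection of $\Delta(f)$, we may assume that $\Delta(f)\ge c1$ for some $c>0$. Then $f$ has central support $1$, so we are done if some nonzero projection of $B$ is abelian in $N$. Suppose that none is.

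Let $q\in B$ be a nonzero projection. If $qBq\subseteq Z(N)q$, then \eqref{corner} would give $qNq=Z(B)q$, which is abelian. Thus there is a projection $e\in qBq$ outside $Z(N)q$. Let $z\in Z(N)$ be the spectral projection of $\Delta(e)-\Delta(q-e)$ for $(-\infty,0]$. The projection
\[
q'=ez+(q-e)(1-z)\in B
\]
satisfies $\Delta(q')\le\Delta(q)/2$, and it is nonzero since $q'=0$ would force $e=(1-z)q$. Starting from $q=1$ and repeating this step, we reach a nonzero projection in $B$ whose center-valued trace is at most $c1\le\Delta(f)$.
\end{proof}

\section{Intertwiners in bimodules}\label{sec3}

In this section $B\subseteq M$ is a single inclusion with $B'\cap M\subseteq B$, so that $B'\cap M=Z(B)$. The following proposition is responsible for both of the identities in \eqref{spans}.

\begin{pro}\label{bimod}
If a $B$-bimodule $K\subseteq L^2(M)$ is not orthogonal to $\cl S(B)$, then $K$ contains a nonzero intertwiner.
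\end{pro}

\begin{proof}
We first find a nonzero element of $K\cap\cl S(B)$. Choose $x\in\cl S(B)$ and $\eta\in K$ with $\langle\eta,x\rangle\ne0$, and put $\zeta=\bb E_{Z(B)}(x^*\eta)$. This vector is nonzero, since $\langle\zeta,1\rangle=\langle\eta,x\rangle$. By Lemma \ref{avg}, $x\zeta$ is a limit of convex combinations of the vectors
\[
(xux^*)\eta u^*,\qquad u\in\cl U(B).
\]
These lie in $K$ because $xux^*\in B$, and so $x\zeta\in K$. Moreover $x\zeta\ne0$, as
\[
\langle x\zeta,\eta\rangle=\langle\zeta,x^*\eta\rangle=\|\zeta\|_2^2.
\]
View $\zeta\in L^2(Z(B))$ as a function, and let $e_n\in Z(B)$ be the characteristic function of $\{|\zeta|\le n\}$. For large $n$, the element $y=x\zeta e_n$ of $K$ is nonzero. It lies in $\cl S(B)$ since $\zeta e_n\in B$.

Now let $N$ be the von Neumann algebra generated by $B$ and $y^*y$. For a word $t=b_0(y^*y)b_1\cdots(y^*y)b_k$ with $b_j\in B$, we have
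\[
yt=(yb_0y^*)\cdots(yb_{k-1}y^*)\,yb_k\in ByB.
\]
Such words span a strongly dense $*$-subalgebra of $N$, so
\begin{equation}\label{yN}
yN\subseteq K\quad\text{and}\quad yNy^*\subseteq B.
\end{equation}
Take $\delta>0$ so that the spectral projection $f\in N$ of $|y|$ for $[\delta,\infty)$ is nonzero, and let $g\in fNf$ be the inverse of $|y|f$. Lemma \ref{compare} provides a nonzero partial isometry $s\in N$ with $s^*s\in B$ and $ss^*\le f$. Put $w=ygs$. Then $w^*w=s^*fs=s^*s$ is a nonzero projection in $B$, while \eqref{yN} gives $w\in K$ and $wBw^*\subseteq B$.
\end{proof}

\begin{cor}\label{onespan}
$[\oneGN(B)]=[\cl S(B)]$.
\end{cor}

\begin{proof}
The $B$-bimodule $[\oneGN(B)]^\perp$ contains no nonzero intertwiner, so it is orthogonal to $\cl S(B)$. Hence $\cl S(B)\subseteq[\oneGN(B)]$, and the reverse containment of spans is clear.
\end{proof}

\begin{cor}\label{twospan}
$[\twoGN(B)]=[\cl S(B)]\cap[\cl S(B)^*]$.
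\end{cor}

\begin{proof}
The left side is contained in the right. Let $K$ be its orthogonal complement there, and suppose that $K\ne0$. Since $K$ is a $B$-bimodule inside $[\cl S(B)]$, it contains a nonzero intertwiner $w$. As $w\in[\cl S(B)^*]$, the nonzero $B$-bimodule $[Bw^*B]$ also lies inside $[\cl S(B)]$, and so contains a nonzero intertwiner $u$. Then $u^*\in[BwB]\subseteq K$. Lemma \ref{closure}, applied with $X=BwB$, $D=B$ and each $b\in B$, gives $u^*Bu\subseteq B$. Thus $u^*$ is a nonzero groupoid normalizer in $K$, a contradiction.
\end{proof}

\section{Intertwiners of tensor products}\label{sec4}

From now on $B_i\subseteq M_i$ and $\tau_i$ are as in Theorem \ref{Main}, and we write $B=B_1\vnotimes B_2$, $M=M_1\vnotimes M_2$ and $\tau=\tau_1\otimes\tau_2$. The \emph{slices} of $v\in M$ are the elements
\[
R_a(v)=(\id\otimes\tau_2)\big((1\otimes a)v\big)\in M_1,\qquad a\in M_2.
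\]
They satisfy $\langle R_a(v),\eta\rangle=\langle v,\eta\otimes a^*\rangle$ for $\eta\in L^2(M_1)$. Consequently, if $P$ is the projection onto a closed subspace $H\subseteq L^2(M_1)$, then
\begin{equation}\label{detect}
R_a(v)\in H\ \text{ for all }a\in M_2\quad\Longrightarrow\quad(P\otimes1)v=v.
\end{equation}

The next lemma is the key step.

\begin{lem}\label{slice}
If $v\in\cl S(B)$ and $a\in M_2$, then $R_a(v)\in[\cl S(B_1)]$.
\end{lem}

\begin{proof}
Write $Z=Z(B_2)=B_2'\cap M_2$. Then $\bb E=\id\otimes\bb E_Z$ is the trace preserving conditional expectation of $M$ onto $M_1\vnotimes Z=(1\otimes B_2)'\cap M$. Put
\[
x=\bb E\big((1\otimes a)v\big),\qquad X=\{(1\otimes m)vc:m\in M_2,\ c\in B\}.
\]
Lemma \ref{avg}, with $A=1\otimes B_2$, shows that $x\in[X]$. Let $b\in B_1$. Since $vBv^*\subseteq B$,
\[
X(b\otimes1)X^*\subseteq(1\otimes M_2)B(1\otimes M_2)\subseteq B_1\vnotimes M_2,
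\]
and so $x(b\otimes1)x^*\in B_1\vnotimes M_2$ by Lemma \ref{closure}. This element also lies in $M_1\vnotimes Z$, so it is fixed by $\bb E$. Therefore
\begin{equation}\label{key}
x(b\otimes1)x^*\in B_1\vnotimes Z,\qquad b\in B_1.
\end{equation}

Identify $(Z,\tau_2)$ with $L^\infty(\Omega,\mu)$ for a probability space $(\Omega,\mu)$. Then $M_1\vnotimes Z$ and $B_1\vnotimes Z$ become the algebras of bounded measurable functions on $\Omega$ with values in $M_1$ and $B_1$ respectively, \cite[Theorem 1.22.13]{Sak}. By \eqref{key}, for each $b\in B_1$ we have $x(\omega)bx(\omega)^*\in B_1$ almost everywhere. Letting $b$ run through a countable strongly dense subset of the unit ball of $B_1$, we find that $x(\omega)\in\cl S(B_1)$ almost everywhere. Hence
\[
R_a(v)=(\id\otimes\tau_2)(x)=\int_\Omega x(\omega)\,d\mu(\omega)\in[\cl S(B_1)].\qedhere
\]
\end{proof}

\begin{thm}\label{one}
Every $v\in\cl S(B)$, and in particular every intertwiner of $B$, lies in
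\[
[\,w_1\otimes w_2:w_1\in\oneGN(B_1),\ w_2\in\oneGN(B_2)\,].
\]
\end{thm}

\begin{proof}
Let $P_i$ be the projection of $L^2(M_i)$ onto $[\oneGN(B_i)]$. By Lemma \ref{slice} and Corollary \ref{onespan}, the slices of $v$ lie in the range of $P_1$, so $(P_1\otimes1)v=v$ by \eqref{detect}. Symmetrically, $(1\otimes P_2)v=v$. Thus $v$ is in the range of $P_1\otimes P_2$, which is the stated subspace.
\end{proof}

This gives \eqref{approx} with scalar coefficients $x_j$. To make them contractions, replace each term by $n$ copies of itself divided by $n$, for a sufficiently large $n$. The intertwiner part of Theorem \ref{Main} is now proved.

\begin{cor}\label{onecor}
$W^*(\oneGN(B_1\vnotimes B_2))=W^*(\oneGN(B_1))\vnotimes W^*(\oneGN(B_2))$.
\end{cor}

\begin{proof}
Let $D$ be the algebra on the right. Theorem \ref{one} places each intertwiner of $B$ in $M\cap L^2(D)=D$. Conversely, $w_1\otimes w_2$ is an intertwiner of $B$ whenever $w_i\in\oneGN(B_i)$, and these elements generate $D$.
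\end{proof}

\section{Groupoid normalizers of tensor products}\label{sec5}

The two-sided statement is obtained by applying Lemma \ref{slice} to both $v$ and $v^*$. We keep the notation of Section \ref{sec4}.

\begin{thm}\label{two}
Every $v\in\cl S(B)\cap\cl S(B)^*$, and in particular every groupoid normalizer of $B$, lies in
\[
[\,w_1\otimes w_2:w_1\in\twoGN(B_1),\ w_2\in\twoGN(B_2)\,].
\]
\end{thm}

\begin{proof}
Since $\tau_2$ is a trace, $R_a(v)^*=R_{a^*}(v^*)$ for $a\in M_2$. Lemma \ref{slice} and Corollary \ref{twospan} therefore give
\[
R_a(v)\in[\cl S(B_1)]\cap[\cl S(B_1)^*]=[\twoGN(B_1)].
\]
Let $Q_i$ be the projection of $L^2(M_i)$ onto $[\twoGN(B_i)]$. Then $(Q_1\otimes1)v=v$ by \eqref{detect}, and $(1\otimes Q_2)v=v$ by symmetry, so $v$ is in the range of $Q_1\otimes Q_2$.
\end{proof}

Subdividing the coefficients as before completes the proof of Theorem \ref{Main}. The argument of Corollary \ref{onecor} also yields the formula of \cite[Corollary 5.6]{FSWW}.

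\begin{cor}
$\twoGN(B_1\vnotimes B_2)''=\twoGN(B_1)''\vnotimes\twoGN(B_2)''$.
\end{cor}

\begin{rem}
Separability was used only in the last paragraph of the proof of Lemma \ref{slice}, and it can be avoided there as follows. Identify $L^2(M_1\vnotimes Z)$ with the Bochner space $L^2(\Omega;L^2(M_1))$. By the Kaplansky density theorem, $x$ is the limit, in this space and almost everywhere, of a sequence of simple functions with values in the ball $C=\{y\in M_1:\|y\|\le\|x\|\}$. We may thus suppose that $x$ takes its values in a $\|\cdot\|_2$-separable subset of $C$, so that $x(\omega)$ lies in the essential range of $x$ almost everywhere. Multiplication is jointly $\|\cdot\|_2$-continuous on bounded sets. Hence, for each $b\in B_1$, the element $x(b\otimes1)x^*$ is the function $x(\omega)bx(\omega)^*$, and the set $\{y\in C:yby^*\in B_1\}$ is closed in $L^2(M_1)$. By \eqref{key} this set contains almost every $x(\omega)$, and so it contains the essential range. As $b$ was arbitrary, the essential range lies in $\cl S(B_1)$, and again $x(\omega)\in\cl S(B_1)$ almost everywhere. All of the results above therefore hold for arbitrary preduals.
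\end{rem}

\end{document}
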